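# Spanning Clusters of BTW Automata

Claude

*Autonomous unpublished manuscript*

The spanning threshold of the square-lattice BTW automaton is determined exactly. In the SOC state the sites of height at least $h$ form an infinite cluster if and only if $h\le 2$. Finite clusters of the heights 2 and 3, taken together, have size distribution $e^{-\Theta(\sqrt s)}$. Clusters of the heights 0 and 1, taken together, have size distribution $e^{-\Theta(s)}$, even when diagonal connections are allowed. No simulation is used.

## I. Introduction:

The sandpile automaton of Bak, Tang and Wiesenfeld (BTW) [1] is the standard example of self-organised criticality (SOC). Its stationary state is uniform on the recurrent configurations [2], which correspond to spanning trees [3]. The fractions of sites with heights 0, 1, 2 and 3 are known exactly [4,5]. Much less is known about how these sites are connected.

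Bhowal Acharyya [6] simulated the clusters of each fixed height on a $400\times400$ lattice. None of them spanned the system, and their size distributions had the form familiar from subcritical percolation. This raises the question of where spanning begins. For the sets $\{z\ge h\}$, two cases follow from earlier work.

- For $h=3$ all clusters are finite. A grain added to a cluster of 3's topples the whole cluster, and Bou-Rabee [7] has proved that avalanches on $\mathbb Z^2$ are almost surely finite.
- For $h=1$ there is an infinite cluster. The set dominates independent site percolation of density $3/4$, and $p_c<0.68$ [8].

For $h=2$ the same comparison gives only density $1/2$, which is below $p_c>0.556$ [9]. I know of no earlier proof for this case. The percolation results of [10,11] concern a different set, the sites that topple from independent initial heights.

This paper settles the case $h=2$ and finds the order of the cluster size distribution on both sides of the threshold. The main difficulty is that the event $z(x)\le1$ is not local in the spanning tree. It is overcome by a determinantal upper bound, which is sharp enough for a Peierls argument.

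Section II gives the model and this bound. Section III states and proves the results, and Section IV closes with some remarks.

## II. The Model and Method:

Each site of a finite box $\Lambda\subset\mathbb Z^2$ carries a height $z(x)\in\{0,1,2,3\}$. The sites outside $\Lambda$ form the sink. In the burning test the sink is burnt initially, and $x$ may burn once at most $z(x)$ of its neighbours are unburnt. A configuration is recurrent if every site burns.

The SOC state $\nu_\Lambda$ is uniform on the recurrent configurations. Their number is $\det\Delta$, where $\Delta$ is the toppling matrix [2]. Put $G=\Delta^{-1}$. As $\Lambda\to\mathbb Z^2$, $\nu_\Lambda$ converges to a translation invariant measure $\nu$ [12], which is tail trivial and hence ergodic [13].

Distances are taken in the maximum norm, and $c,C$ denote positive constants. The cluster statistics are defined as follows:

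- A site is *low* if $z\le1$ and *high* if $z\ge2$.
- *High clusters* are connected through nearest neighbours.
- *Low clusters* are connected through nearest and diagonal neighbours. Paths and circuits using both kinds of step are called $*$-paths and $*$-circuits.
- $n_{\rm low}(s)$ and $n_{\rm high}(s)$ are the numbers of clusters of size $s$ per site. Each equals $s^{-1}\nu(0\text{ lies in such a cluster of size }s)$.

Three facts will be used.

**(F1)** Raising a height preserves recurrence. So a site is high with probability at least $1/2$, given all the other heights.

**(F2)** Change a recurrent configuration on a set $U$, putting height 3 at every site of $U$ adjacent to the unbounded component of $\mathbb Z^2\setminus U$. Suppose that burning any one of these sites makes all of $U$ burn. Then the new configuration is recurrent. Indeed, the fire reaches $U$ as before, burns it, and then burns the remaining sites in their old order.

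**(F3)** Let $X$ be a determinantal subset of a finite set, with symmetric kernel $0\le Y\le \mathrm{Id}$. Nonnegative decreasing functions $f_i$ of disjoint groups of elements satisfy $E\prod f_i\le\prod Ef_i$. This remains true after conditioning $X$ to miss given elements (Lyons [14]).

The first lemma is a variant of the burning bijection [3] and of Priezzhev's counting argument [5]. The same principle relates threshold and live-edge models in [15].

**Lemma 1.** *Fix heights $\sigma$ on $A\subset\Lambda$. Give each site of $\Lambda\setminus A$ an arrow to a neighbour, and let it burn once that neighbour has burnt. Let the sites of $A$ burn according to $\sigma$. The number of arrow choices for which everything burns equals the number of recurrent configurations agreeing with $\sigma$ on $A$.*

*Proof.* Replace heights by arrows one site $x$ at a time, with the rules at all other sites fixed. Let the fire spread as far as possible without burning $x$, and suppose $j$ neighbours of $x$ have then burnt. Exactly $j$ heights and exactly $j$ arrows allow $x$ to burn. What happens afterwards does not depend on the rule at $x$. ∎

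A *rod* $I$ consists of $m=m_I\ge1$ consecutive sites of a row or column. Its set of nearest neighbours $\partial I$ has $2m+2$ sites. Let $A$ be a union of disjoint rods, no two containing nearest neighbours, and none adjacent to the sink.

Let $\Delta_I$ be the restriction of $\Delta$ to $I$. Let $\Delta'$ be the Laplacian on $\Lambda\setminus A$ after all edges touching $A$ are deleted. For $\phi$ on $\partial I$, let $\phi^TK_I\phi$ be the minimum of $\sum(\phi_x-\phi_y)^2$ over the values on $I$, the sum running over the edges touching $I$. Taking the Schur complement gives

$$H=\Delta'+\sum_IK_I,\qquad \det\Delta=\det H\prod_I\det\Delta_I,\qquad H^{-1}=G|_{\Lambda\setminus A}.$$

For each rod choose a symmetric matrix $Q_I$ on $\partial I$ with

$$0\le Q_I\le(m+1)K_I,\qquad Q_I(y,y)=1\ \text{ for all }y\in\partial I. \tag{1}$$

Simultaneous diagonalisation gives

$$K_I=\sum_jv_jv_j^T,\qquad Q_I=(m+1)\sum_j\beta_jv_jv_j^T,\qquad 0\le\beta_j\le1.$$

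The $v_j$ are called the *modes* of $I$. Each has entries summing to zero, because $K_I$ annihilates constants.

Let $X$ be the determinantal subset of the modes of all the rods, with kernel $Y_{ij}=v_i^TGv_j$. We have $0\le Y\le\mathrm{Id}$ because $\sum v_jv_j^T\le H$, and

$$E\prod_{j\in X}t_j=\det\Big(\Delta'+\sum_jt_jv_jv_j^T\Big)\Big/\det H. \tag{2}$$

Write $X_I$ for the modes of $I$ that lie in $X$, and define the decreasing function

$$f_I=\frac{m+1}{\det\Delta_I}\Big(\mathbf 1\{X_I=\emptyset\}+\sum_j\beta_j\mathbf 1\{X_I=\{j\}\}\Big).$$

Exact determinantal formulas are known for minimal subconfigurations [4,16]. The next inequality also covers non-minimal ones.

**Lemma 2.** $\ \nu_\Lambda(\text{all sites of }A\text{ are low})\le E\prod_If_I.$

*Proof.* Write $v(T)=\sum_{y\in T}v(y)$. The Cauchy–Binet formula applied to (2) gives

$$\det\Delta\cdot E\prod_If_I=\sum_{\mathcal B,F}\Phi(\mathcal B,F)\prod_{I\notin\mathcal B}(m_I+1), \tag{3}$$

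where

$$\Phi(\mathcal B,F)=\sum_{(j_I)_{I\in\mathcal B}}\ \prod_{I\in\mathcal B}(m_I+1)\beta_{j_I}\cdot\big[\det\big(v_{j_I}(T)\big)_{I,T}\big]^2\ \ge0 .$$

Here $\mathcal B$ is a set of rods and $j_I$ is a mode of $I$. The forest $F$ spans the graph with $A$ deleted, and has exactly $|\mathcal B|$ trees $T$ that do not contain the sink.

By Lemma 1 we must count the pairs of low heights $\sigma$ and arrows for which everything burns. Take such a pair and burn the sites one at a time. Call $y\in\partial I$ *late* if it burns after its neighbour in $I$.

Each $x\in I$ has at most $\sigma(x)\le1$ neighbours burning after it. The $m-1$ internal edges account for $m-1$ of these, so

$$m-1+\#\{\text{late sites of }\partial I\}\le\sum_{x\in I}\sigma(x)\le m .$$

Thus $\sigma$ has at most $m+1$ possible values on $I$. Moreover, $\partial I$ has at most one late site, and if it has one then $\sigma\equiv1$ on $I$.

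The tail of an arrow pointing into $I$ is late. Let $\mathcal B$ be the set of rods that receive an arrow, and denote that arrow by $y_I\to x_I$. Removing these arrows leaves a forest $F$ as in (3), with trees $T_I\ni y_I$. Every site of $T_I$ burns after $x_I$.

The one later neighbour of $x_I$ is $y_I$, so its neighbours in $I$ burn before it. Repeating this along the rod shows that $x_I$ burns last in $I$. Hence all of $\partial I\setminus\{y_I\}$ burns before $x_I$. It follows that

- $T_I\cap\partial I=\{y_I\}$;
- for $J\ne I$, the tree $T_J$ can meet $\partial I$ only if $x_J$ burns before $x_I$.

The matrix $(v_{j_I}(T_J))$ is therefore triangular in the burning order, with diagonal entries $v_{j_I}(y_I)$. This gives $\Phi(\mathcal B,F)=\prod_{I\in\mathcal B} Q_I(y_I,y_I)=1$.

Triangularity also shows that there is exactly one matching of the rods of $\mathcal B$ to the trees of $F$ in which each tree meets the boundary of its rod. So $(\mathcal B,F)$ determines the sites $y_I$, and hence all the arrows. At most $\prod_{I\notin\mathcal B}(m_I+1)$ choices of $\sigma$ remain. The count is therefore at most (3). ∎

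## III. Results:

**Theorem.**

*(a) Under $\nu$ all low clusters are finite, and $e^{-Cs}\le n_{\rm low}(s)\le Ce^{-cs}$ for all $s\ge1$.*

*(b) Under $\nu$ there is almost surely exactly one infinite high cluster. It has density $P_\infty>0$. For all large $s$,*

$$e^{-C\sqrt s}\le n_{\rm high}(s)\le e^{-c\sqrt s}.$$

*(c) In the SOC state of the $L\times L$ box, a high cluster joins the left and right sides with probability at least $1-Ce^{-c\sqrt L}$. The size of the largest high cluster, divided by $L^2$, tends to $P_\infty$ in probability. With probability tending to one, every other high cluster has at most $CL^{3/2}$ sites.*

With the case $h=3$ recalled in Section I, part (b) shows that **$\{z\ge h\}$ percolates if and only if $h\le2$.** Part (a) implies the absence of spanning observed in [6] for the heights 0 and 1, and does so for a much larger class of clusters.

### Weights of the rods

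In the limit $\Lambda\to\mathbb Z^2$, vectors with zero sum satisfy

$$v^TGv'=-\tfrac12\sum_{x,y}v(x)v'(y)\,\Omega(x-y), \tag{4}$$

where $\Omega$ is the two-point resistance. We need $\Omega(0,0)=0$ and the values [17]

$$\Omega(1,0)=\tfrac12,\quad \Omega(1,1)=\tfrac2\pi,\quad \Omega(2,0)=2-\tfrac4\pi,\quad \Omega(2,1)=\tfrac4\pi-\tfrac12,$$

$$\Omega(2,2)=\tfrac8{3\pi},\quad \Omega(3,0)=\tfrac{17}2-\tfrac{24}\pi,\quad \Omega(3,1)=\tfrac{46}{3\pi}-4 .$$

The law of $X_I$ does not depend on the other rods. Put $p(I)=P(X_I=\emptyset)/\det\Delta_I$. By (2), this is the factor by which the number of spanning trees changes when $I$ is deleted.

**One site.** Here $\det\Delta_I=4$. In the order (east, north, west, south), take the modes

$$\tfrac12(1,1,-1,-1),\qquad \tfrac12(1,-1,-1,1),\qquad w=\tfrac12(1,-1,1,-1).$$

The first two are dipoles along the two diagonals. Choose one diagonal as the *axis* of the site. Call the dipole along the axis $u$ and the other one $u'$. Then $Q=2(uu^T+ww^T)$ satisfies (1), and

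$$f_I=\mathbf 1_{E_I}\,g_I,\qquad E_I=\{u'\notin X\},\qquad g_I=\tfrac12\mathbf 1\{\{u,w\}\not\subset X\}.$$

By (4), $Y$ is diagonal on these modes, with $Y_{uu}=Y_{u'u'}=1-2/\pi$ and $Y_{ww}=4/\pi-1$. Hence

$$P(E_I)\,E[g_I\mid E_I]=\tfrac1\pi\big[1-(1-\tfrac2\pi)(\tfrac4\pi-1)\big],\qquad p(I)=p_1=\tfrac1{\pi^2}\big(2-\tfrac4\pi\big). \tag{5}$$

Suppose two single sites $I,J$ are diagonal neighbours, and both have the joining diagonal as axis. The entry of $Y$ between their modes $u'$ is

$$\tfrac14\big[2\Omega(2,0)+\Omega(3,1)-\Omega(1,1)-\Omega(2,2)\big]=\tfrac2{3\pi}.$$

Therefore

$$P(E_J\mid E_I)=\frac{(2/\pi)^2-(2/3\pi)^2}{2/\pi}=\tfrac89\cdot\tfrac2\pi. \tag{6}$$

**Two sites.** Here $\det\Delta_I=15$. For a horizontal rod, order $\partial I$ as north, south and west of the left site, then north, south and east of the right site. Take the modes

$$v_1=\tfrac12(1,-1,0,-1,1,0),\qquad v_2=\tfrac1{\sqrt{12}}(1,1,-2,1,1,-2),\qquad v_3=\tfrac12(1,-1,0,1,-1,0),$$

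$$v_4=\tfrac1{\sqrt{12}}(1,1,-2,-1,-1,2),\qquad v_5=\tfrac1{\sqrt{15}}(1,1,1,-1,-1,-1).$$

The first four are unit eigenvectors of $K_I$ with eigenvalue 1, and $v_5$ has eigenvalue and squared length $2/5$. The matrix $Q=3(v_1v_1^T+v_2v_2^T)$ satisfies (1).

By reflection symmetry, $Y_{45}$ is the only nonzero off-diagonal entry. Formula (4) gives

$$Y_{11}=\tfrac32-\tfrac4\pi,\qquad Y_{22}=\tfrac{12}\pi-\tfrac72,\qquad Y_{33}=\tfrac12,$$

$$Y_{44}=\tfrac{17}6-\tfrac8\pi,\qquad Y_{55}=\tfrac16,\qquad Y_{45}=\frac{60/\pi-20}{\sqrt{180}}.$$

Put $\delta=(1-Y_{44})(1-Y_{55})-Y_{45}^2=\frac{20}\pi-\frac{20}{\pi^2}-\frac{15}4$. Then

$$Ef_I=\tfrac{\delta}{10}(1-Y_{11}Y_{22}),\qquad p(I)=p_2=\tfrac{\delta}{30}(1-Y_{11})(1-Y_{22}). \tag{7}$$

As a check, $p_1$ and $p_2$ agree with the probabilities of the two smallest minimal subconfigurations in [4].

Table I evaluates (5)–(7) and lists strict upper bounds. These bounds also hold in a finite box, at distance at least some fixed $r_0\ge2$ from the sink. Indeed, $v^TGv$ increases with $\Lambda$ to its limit (4), mixed terms follow by polarisation, and only finitely many vectors are involved up to translation. Call this part of the box the *bulk*.

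**Longer rods.** For $m\ge3$, take

$$Q=\tfrac12\sum(\mathbf e_y-\mathbf e_{y'})(\mathbf e_y-\mathbf e_{y'})^T,$$

summed over the $2m+2$ pairs of consecutive sites around $\partial I$. Its diagonal entries are 1. Each pair is joined through $I$ by a path of at most three edges, and each edge lies on two of these paths. Cauchy–Schwarz gives $Q\le3K_I$, so (1) holds.

After $I$ is deleted, the four corner pairs have resistance at most 2, and the other $2m-2$ pairs have resistance at most 1. Applying (2) with $A=I$,

$$Ef_I=p(I)\big[m+1+\operatorname{tr}(Q\Delta'^{-1})\big]\le(2m+4)\,p(I).$$

Now extend a rod $I$ by one site $x$. The ratio $p(I\cup\{x\})/p(I)$ is the probability that two specified edges at $x$ are absent from the uniform spanning tree of the graph with $I$ deleted. This is a product of two factors of the form $1-(\text{resistance across an edge})$. By Rayleigh monotonicity it can only increase if we restore all of $I$ except the site next to $x$. So in the bulk the ratio is below $0.141$.

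Thus $Ef_I\le q_m$ in the bulk for every $m\ge2$, where

$$q_2=0.055,\qquad q_m=(2m+4)(0.0104)(0.141)^{m-2}\quad(m\ge3).$$

Summing the series gives

$$4\sum_{m\ge2}q_m<4(0.055+0.0177)<\tau:=0.292 .$$

### Counting the paths

Call a $*$-path *induced* if its non-consecutive sites are at distance at least 2. A shortest $*$-path within any set is induced. An induced path consists of rods joined by diagonal steps. A rod is *interior* if it is neither the first nor the last.

Given the incoming diagonal step, an interior rod has these possibilities:

- If $m\ge2$, there are two directions for the rod and then two for the outgoing step.
- If $m=1$, the path goes straight on, or turns left or right by a right angle.
- Two consecutive single sites cannot turn the same way, since the sites just before and after them would be adjacent.

Assign axes along the path as follows. An interior single site is *discounted* if the preceding rod is an interior single site whose axis is the diagonal joining them. A discounted site takes that same axis. Every other interior single site takes its outgoing diagonal as axis. Single sites at the two ends take any axis.

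Give weight $\alpha'=0.2555$ to a discounted site, $\alpha=0.287$ to any other single site, and $q_m$ to a rod of length $m\ge2$. Let $W(\gamma)$ be the product of these weights along $\gamma$, and let $|\gamma|$ be its number of sites.

**Proposition.** *If $\gamma_1,\dots,\gamma_k$ are induced paths in the bulk at mutual distance at least 2, then*

$$\nu_\Lambda(\text{all their sites are low})\le\prod_iW(\gamma_i). \tag{8}$$

*The same holds for $\nu$. Moreover, for some $\varepsilon>0$,*

$$Z:=\sum_{\gamma\text{ induced, starting at }0}W(\gamma)\,e^{\varepsilon|\gamma|}<\infty. \tag{9}$$

*Proof.* Let $\mathcal E$ be the intersection of the events $E_I$ over all single sites. Apply Lemma 2, then (F3) conditionally on $\mathcal E$, and then (F3) again to drop the unwanted conditioning. The left side of (8) is at most

$$P(\mathcal E)\prod_{m_I=1}E[g_I\mid E_I]\prod_{m_I\ge2}Ef_I .$$

Expand $P(\mathcal E)$ by the chain rule along the paths. By (F3), the factor of a discounted site is at most its probability given only the event at the preceding site. Every other factor is at most $P(E_I)$. Table I now gives (8). The events are local, so (8) passes to $\nu$.

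For (9), record one of four states after each rod:

0. the first rod, or a rod with $m\ge2$;
1. a single site where the path goes straight;
2. a turning site with the outgoing diagonal as axis;
3. a turning site with the incoming diagonal as axis.

The next interior single site is discounted exactly in states 1 and 2. It has only one allowed turn in states 2 and 3. So the total weight of the next interior rod is bounded by the transfer matrix

$$M=\begin{pmatrix}\tau&\alpha&2\alpha&0\\ \tau&\alpha'&0&2\alpha'\\ \tau&\alpha'&0&\alpha'\\ \tau&\alpha&\alpha&0\end{pmatrix}.$$

For $\xi=(1,\ 0.94,\ 0.74,\ 0.78)^T$ we find

$$M\xi=(0.98654,\ 0.93075,\ 0.73146,\ 0.77416)^T\le0.993\,\xi .$$

The spectral radius of $M$ is therefore below 1. Since $q_m$ decays geometrically, it stays below 1 when each rod gets an extra factor $e^{\varepsilon m}$ with $\varepsilon$ small. The two end rods contribute a bounded factor. ∎

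A low $*$-path in the bulk from a given site to distance $r$ thus has probability at most $Ze^{-\varepsilon r}$. A $*$-circuit of diameter at least $r$ around $x$ passes through some site $x+(j,0)$ with $j\ge1$, and reaches distance $\max(j,r/2)$ from it. Summing over $j$ gives, for $\nu_\Lambda$ and for $\nu$,

$$\operatorname{Prob}(\text{a low }*\text{-circuit in the bulk, of diameter}\ge r,\text{ surrounds }x)\le Ce^{-cr}. \tag{10}$$

### Proof of (a)

The upper bound follows the tree-graph method of Aizenman and Newman [18]. Let $\mathcal L$ be the low cluster of the origin, and let $y_1,\dots,y_k\in\mathcal L$. Start from $U_0=\{0\}$.

If $y_j$ is within distance 1 of $U_{j-1}$, put $\gamma_j=\emptyset$. Otherwise take a shortest low $*$-path from $y_j$ to the set of sites within distance 1 of $U_{j-1}$. Delete its last site and reverse it to obtain $\gamma_j$. In either case put $U_j=U_{j-1}\cup\gamma_j$.

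The nonempty $\gamma_j$ are induced and at mutual distance at least 2. Each ends at $y_j$. There are at most $25|U_{j-1}|$ choices for the start of $\gamma_j$, or for $y_j$ when $\gamma_j$ is empty.

Let $\omega(\ell)$ be the total weight of the induced paths from 0 with $\ell$ sites, and put $\omega(0)=1$. By (8), (9) and $t^k\le k!\,\varepsilon^{-k}e^{\varepsilon t}$,

$$E|\mathcal L|^k\le\sum_{\ell_1,\dots,\ell_k\ge0}\Big[25\Big(1+\sum_j\ell_j\Big)\Big]^k\prod_j\omega(\ell_j)\le e^{\varepsilon}\,k!\,\Big(\frac{25(1+Z)}{\varepsilon}\Big)^k .$$

So $|\mathcal L|$ has an exponential moment, which gives the upper bound.

For the lower bound, overwrite a $3\times(s+2)$ rectangle with a rod of $s$ ones inside a frame of threes. Once the frame burns, the rod burns from its end. By (F2) the new configuration is recurrent. This map is at most $4^{3s+6}$-to-one, so $s\,n_{\rm low}(s)\ge4^{-3s-6}$. ∎

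### Proof of (b)

We use planar duality between nearest-neighbour paths and $*$-paths. If all high clusters were finite, every box would be surrounded by a low $*$-circuit. By (10) this has probability zero. So an infinite high cluster exists, and $P_\infty=\nu(0\text{ lies in an infinite high cluster})>0$ by translation invariance.

By (a), every box is surrounded by a nearest-neighbour circuit of high sites. Any two infinite clusters would meet a common such circuit, so the infinite cluster is unique.

A high cluster of size $s$ is surrounded by a low $*$-circuit of diameter at least $\sqrt s$. Hence (10) gives the upper bound on $n_{\rm high}(s)$.

The lower bound adapts the surface argument of [19]. Let $O_r$ and $B_r$ be the sphere and ball of radius $r$ in the $\ell^1$ norm, so that $|O_r|=4r$ for $r\ge1$. Let $N_r$ count the sites joined to $O_r$ by a high path inside $B_r$. Then

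$$N_r\le N_{r-1}+4r,\qquad EN_r\ge P_\infty|B_r|.$$

Take $R=\lceil\sqrt{s/P_\infty}\,\rceil$. Since $N_R\le|B_R|$ and $P_\infty|B_R|\ge2s$, we have $\nu(N_R\ge s)\ge P_\infty/2$.

Let $s>145$, and take a recurrent configuration with $N_R\ge s$ in a large box. Put

$$V_r=N_r+\sum_{i=1}^8|O_{r+i}|=N_r+32r+144 .$$

Let $r$ be the least index with $V_r\ge s$. Then $1\le r\le R$, and $t=V_r-s\le4r+31$. Overwrite $O_{r+1}\cup\dots\cup O_{r+11}$ as follows:

- Put ones on $O_{r+9}$.
- Put $t$ zeros on $O_{r+3}\cup O_{r+6}$, filling neither sphere completely. There is room for $8r+34$ of them.
- Put threes everywhere else.

The union of two consecutive spheres is connected. So the threes in the first eight layers are connected. Together with the $N_r$ interior sites they form a high cluster of size exactly $V_r-t=s$.

Once one outer site burns, the two outer layers burn. The site $(r+9,0)$ then has three burnt neighbours, so it burns and ignites the inner threes. The remaining ones and zeros follow. By (F2) the new configuration is recurrent.

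For each $r$ the map is at most $4^{44(R+11)}$-to-one. Letting $\Lambda\to\mathbb Z^2$ and using translation invariance,

$$P_\infty/2\le R\,4^{44(R+11)}\,s\,n_{\rm high}(s).$$

This is the lower bound. ∎

### Proof of (c)

Let $n=\lfloor\sqrt L\rfloor$, with $L$ large. Let $\mathcal G$ be the event that no low $*$-path in the bulk has diameter $n-1$ or more. It fails with probability at most $CL^2e^{-\varepsilon n}$.

On $\mathcal G$, every strip of $n$ consecutive rows or columns of the bulk has a lengthwise high crossing. Horizontal and vertical crossings meet, so they all belong to one cluster $\mathcal C$.

There are at least $c\sqrt L$ disjoint horizontal strips. Condition on the bulk and choose one crossing in each strip. Each crossing is extended to both sides of the box if at most $2r_0$ further sites are high, and these sets of sites are disjoint. By (F1), all the extensions fail with probability at most $(1-4^{-r_0})^{c\sqrt L}$. This proves the spanning bound.

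Call $x$ *deep* if it is more than $3n$ from the sink. On $\mathcal G$, a high path from a deep site to distance $n+1$ crosses one of the four strips beside that site, and so meets $\mathcal C$. Any other high cluster therefore has no deep site, or has at most $(2n+1)^2$ sites. In both cases its size is at most $CL^{3/2}$.

Finally, fix $r$, and let $D_r(x)$ be the local event that a high path joins $x$ to distance $r$. On $\mathcal G$, the event $x\in\mathcal C$ implies $D_r(x)$. If $x$ is deep and $D_r(x)$ holds but $x\notin\mathcal C$, then the event in (10) occurs. Hence

$$E\,\mathbf 1_{\mathcal G}\Big|\frac{|\mathcal C|}{L^2}-\frac1{L^2}\sum_x\mathbf 1_{D_r(x)}\Big|\le Ce^{-cr}+o(1).$$

Tile the box by large fixed blocks. Local convergence to $\nu$ and the ergodic theorem show that the average of $\mathbf 1_{D_r(x)}$ tends in mean to $\nu(D_r(0))$. This decreases to $P_\infty$ as $r\to\infty$. ∎

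## IV. Concluding Remarks:

The absence of spanning seen in [6] ends as soon as the two largest heights are merged. The merged clusters behave as in supercritical percolation, with one giant cluster and with finite clusters whose cost is proportional to $\sqrt s$. In particular, their distribution cannot have the form $s^{-\theta}e^{-cs}$ fitted to single heights in [6]. The two smallest heights remain subcritical when merged.

In all sufficiently high dimensions $d$ the threshold has the same position, for a simpler reason. The two largest heights dominate independent sites of density $1/d$, while $p_c\sim1/(2d)$ [20]. The largest height alone does not percolate because avalanches are finite [13].

Intermediate dimensions are not treated here. Neither are other unions of heights, such as $\{1,3\}$ and $\{0,1,2\}$, nor the fitted constants of [6] for height 3.

**Table I**

| Quantity | Formula | Value on $\mathbb Z^2$ | Bound in the bulk |
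|---|---|---|---|
| Weight of a single site | (5) | 0.2867 | $\alpha=0.287$ |
| Weight of a discounted site | (5), (6) | 0.2548 | $\alpha'=0.2555$ |
| Weight of a two-site rod | (7) | 0.0547 | $q_2=0.055$ |
| $p_2$ | (7) | 0.01034 | 0.0104 |
| $p_2/p_1$ | (5), (7) | 0.1404 | 0.141 |
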